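\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\sign}{sign}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Etext}{\mathcal{E}_{\mathrm{text}}}
\newcommand{\Etwo}{\mathcal{E}_{\mathrm{two}}}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Optimal Error Bounds for Variance Computation\\ with Stochastic Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case forward error of the textbook and two-pass variance
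algorithms under stochastic rounding (SR). The known probabilistic bounds for $n$ data
points and unit roundoff $u$ grow at least like $\sqrt n\,u$ with recursive summation.
We show that the error stops growing at $n\approx1/u$. For every $n$ and every summation
order, at a fixed probability, the relative error is $O(\K^2\sqrt u)$ for the textbook
algorithm and $O(\sqrt u+\K^2u)$ for the two-pass algorithm, where $\K$ is the condition
number. With pairwise summation, the terms that contain $\K$ are only $O(\K^2u)$ and
$O(\K^2u^2)$, and they depend on the failure probability $\lambda$ through
$\log\log(1/\lambda)$. In binary arithmetic we prove matching lower bounds. For both
algorithms, with recursive or pairwise summation, this gives the worst-case relative
error, capped at one, up to absolute constants for all $n$, $u$, $\K$ and
$\lambda\le1/2$.
\end{abstract}

\section{Introduction}

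Under stochastic rounding (SR)~\cite{survey,survey26}, a result that is not representable
is replaced at random by one of its two floating-point neighbors, with the probabilities
that make the rounding unbiased. Errors then tend to cancel, and many deterministic bounds
in $O(nu)$ have probabilistic counterparts in $O(\sqrt n\,u)$.

These bounds are obtained from the Azuma--Hoeffding inequality (the AH
method~\cite{chm,iz}) or from a variance estimate and the Bienaym\'e--Chebyshev inequality
(the BC method~\cite{bc}). Hallman and Ipsen~\cite{hi} treated arbitrary summation trees.
Later work covers sum-product algorithms~\cite{sumprod}, SR with a limited number of
random bits~\cite{limited}, and the second moment of the error on a general
tree~\cite{sao}.

Chan, Golub, and LeVeque~\cite{cgl} gave deterministic error bounds for the computation of
a sample variance. The closest work to ours is that of El Arar, Sohier, de Oliveira Castro,
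and Petit~\cite{source}, who analyzed the textbook and two-pass algorithms under SR. They
obtained bounds in $\sqrt n\,u$ with recursive summation and in $\sqrt{\log n}\,u$ with
pairwise summation. For a failure probability $\lambda$, their BC bounds contain a factor
$\lambda^{-1/2}$. Their AH and Doob--Meyer (DM) bounds depend only logarithmically on
$\lambda$, but in the recursive case they grow exponentially with $nu$. For recursive
summation, none of these bounds, nor that of~\cite{hi} in terms of the $1$-norm,
guarantees a correct digit once $nu^2\ge1$.

In this paper we find the true order of the error. Let $h$ be the height of the summation
tree, let $L=\ln(8/\lambda)$, and set
\begin{equation}\label{eq:tau}
\tau=\min\Bigl\{hu,\ u\sqrt{hL/2},\ \sqrt{uL}\Bigr\},\qquad
\rho=\begin{cases}\tau&\text{for recursive summation,}\\
u\min\{h,\log_2L\}&\text{for pairwise summation.}\end{cases}
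\end{equation}
Our main result, Theorem~\ref{thm:main}, concerns the best relative error bound that holds
with probability $1-\lambda$ for all data of condition number at most $K$. In binary
arithmetic, and as long as it is below one, this bound is of order
\[
\tau+K^2\rho\quad\text{(textbook)},\qquad\qquad \tau+K^2\rho^2\quad\text{(two-pass)}.
\]
Since $\tau\le\sqrt{uL}$ and $\rho\le2\tau$, both expressions are bounded independently
of $n$.

The bound $\sqrt{uL}$ cannot be derived from the usual model of bounded, mean independent
relative errors (Remark~\ref{rem:model}). It comes from the fact that the operands of an
addition are themselves floating-point numbers. For round-to-nearest, this fact bounds the
error of an addition by the smaller operand, an idea used for instance by Jeannerod and
Rump~\cite{jr}. For SR, we use it to bound the variance of $\fl(a+b)$ by $u\abs{ab}$.
When all summands equal one, saturation of the error is known from approximate
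counting~\cite{morris}. The floating-point counter of Cs\H{u}r\"os~\cite{csuros} is, up to
a shift, recursive summation of ones under SR, and its relative standard deviation is about
$0.6\sqrt u$. Steele and Tristan~\cite{st} bounded the variance when such counters are
added together, and Nelson and Yu~\cite{ny} proved tail bounds for the Morris counter.
We prove variance and tail bounds for summands of any size and sign, on any tree.

Section~\ref{sec:not} fixes the notation. Section~\ref{sec:sum} proves the summation
bounds. They are applied to the bias of the two variance algorithms in
Section~\ref{sec:bias} and to their forward errors in Section~\ref{sec:err}, with explicit
constants and no restriction on $n$. Section~\ref{sec:pair} gives the finer bounds for
pairwise summation. Section~\ref{sec:low} proves the lower bounds and the main theorem, and
Section~\ref{sec:comp} compares the results with earlier ones.

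\section{Notations and definitions}\label{sec:not}

\subsection{Notations}
For $x\in\mathbb R^n$ with $n\ge2$, we write
\[
s=\sum_{i=1}^nx_i,\qquad m=\frac sn,\qquad q=\norm x_2^2,\qquad
y=q-\frac{s^2}n=\sum_{i=1}^n(x_i-m)^2 .
\]
In statements about the variance algorithms we assume $y>0$. As in~\cite{source}, the
condition numbers are $\K_2=\norm x_2/\sqrt y$ and $\K_1=\norm x_1/\sqrt{ny}$. They
satisfy $\K_2\ge\max\{1,\K_1\}$.

The expectation and variance of a random variable $X$ are $E(X)$ and $V(X)$, and
$\norm X_{(k)}=E(\abs X^k)^{1/k}$. We write $A\lesssim B$ if $A\le CB$ for an absolute
constant $C$, and $A\asymp B$ if also $B\lesssim A$. Throughout, $0<\lambda<1$,
$L=\ln(8/\lambda)>2$, and $\tau,\rho$ are given by~\eqref{eq:tau}. Since
$1\le\log_2L\le\min\{L,2\sqrt L\}$,
\begin{equation}\label{eq:order}
u\le\tau\qquad\text{and}\qquad u\le\rho\le2\tau .
\end{equation}

\subsection{Floating-point background}
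Let $\F$ be the set of floating-point numbers in base $\beta$ with precision $p\ge2$,
including zero, and let $u=\beta^{1-p}$. As in~\cite{source}, there is no underflow or
overflow. The data $x_i$ belong to $\F$. For a real $t$, let $t^-$ and $t^+$ be its
downward and upward roundings. Both have the sign of $t$, and
\begin{equation}\label{eq:gap}
t^+-t^-\le u\min\{\abs{t^-},\abs{t^+}\}\le u\abs t .
\end{equation}
The symbols $\lfloor\cdot\rfloor$ and $\lceil\cdot\rceil$ denote rounding to integers.

\subsection{Stochastic rounding}
If $t\in\F$, then $\fl(t)=t$. Otherwise $\fl(t)=t^+$ with probability
$(t-t^-)/(t^+-t^-)$, and $\fl(t)=t^-$ with the remaining probability. Each operation uses
its own independent random draw. This is the mode called SR-nearness in~\cite{source}.
It satisfies
\[
E(\fl(t))=t,\qquad V(\fl(t))=(t-t^-)(t^+-t),\qquad \fl(t)=t(1+\delta),\quad\abs\delta\le u,
\]
where $\delta=0$ if $t=0$.

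We use Markov's inequality in the form $\PP(\abs X>e^{L/k}\norm X_{(k)})\le e^{-L}$,
Doob's maximal inequality, and the following known results.

\begin{lemma}\label{lem:tools}
Let $(d_i)$ be a finite sequence of martingale differences.
\begin{enumerate}
\item (Freedman~\cite{freedman}.) If $\abs{d_i}\le c$ for all $i$ and $W$ is at least the
sum of the conditional variances of the $d_i$, then for $w>0$,
\[
\PP\Bigl(\abs{\textstyle\sum_id_i}>\sqrt{2wL}+\tfrac23cL\ \text{ and }\ W\le w\Bigr)\le2e^{-L}.
\]
\item (Rio~\cite{rio}.) For $k\ge2$,
$\norm{\sum_id_i}_{(k)}^2\le(k-1)\sum_i\norm{d_i}_{(k)}^2$.
\item (Hoeffding~\cite{hoeffding}.) If $X$ takes its values in an interval of length $c$,
then $E(e^{\theta X})\le\exp(\theta E(X)+\theta^2c^2/8)$ for all real $\theta$.
\item (Berry--Esseen; see~\cite{vanbeek}.) After standardization, the distribution function
of a binomial variable of variance $w>0$ differs from the standard normal one by at most
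$w^{-1/2}$.
\end{enumerate}
\end{lemma}

\subsection{Algorithms}
A summation order is a binary tree of height $h$, fixed in advance, whose leaves carry the
summands. Recursive summation has $h=n-1$. Pairwise summation uses the complete tree of
height $h=\lceil\log_2n\rceil$, whose last $2^h-n$ leaves carry zeros, as in~\cite{source}.
Let $\wh s$ be the computed sum of the $x_i$.
\begin{itemize}
\item The \emph{textbook algorithm} computes the sum $\wh q$ of the numbers $\fl(x_i^2)$
and the number $\wh r=\fl(\fl(\wh s^{\,2})/n)$. It returns $\wh y=\fl(\wh q-\wh r)$.
\item The \emph{two-pass algorithm} computes $\wh m=\fl(\wh s/n)$. It returns the computed
sum $\wh z$ of the numbers $\fl(\fl(x_i-\wh m)^2)$.
\end{itemize}
Both $\wh y$ and $\wh z$ approximate $y$. Within an algorithm, the two sums use the same
tree.

\section{Summation in any order}\label{sec:sum}

For a node $v$, let $S_v$ and $A_v$ be the sums of $x_i$ and of $\abs{x_i}$ over the leaves
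below $v$, and let $\wh S_v$ be the computed value of $S_v$. If $v$ has children $v'$ and
$v''$, put
\[
t_v=\wh S_{v'}+\wh S_{v''},\qquad \wh S_v=\fl(t_v)=t_v+\Delta_v=t_v(1+\delta_v).
\]
List the additions so that children precede parents. The $\Delta_v$ are then martingale
differences, and $\wh s-s=\sum_v\Delta_v$. Values computed in disjoint subtrees are
independent. Each pair of leaves has exactly one lowest common ancestor, so
\begin{equation}\label{eq:pairs}
\sum_vA_{v'}A_{v''}=\sum_{i<j}\abs{x_ix_j}\le\tfrac12\norm x_1^2 .
\end{equation}

\subsection{Variance bound}

\begin{lemma}\label{lem:add}
For all $a,b\in\F$, we have $V(\fl(a+b))\le u\abs{ab}$.
\end{lemma}

\begin{proof}
By symmetry we may assume $a\ge\abs b$. Let $t=a+b\ge0$. If $b\le0$, then $t^+\le a$
because $a\in\F$. Hence $t^+-t\le\abs b$, while $t-t^-\le ut\le ua$.

If $b>0$, then $t^-\ge a$, so $r=t-t^-$ satisfies $0\le r\le b\le t/2$.
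By~\eqref{eq:gap}, $t^+-t\le ut^-=u(t-r)$. The variance is therefore at most
$ur(t-r)\le ub(t-b)=uab$.
\end{proof}

\begin{theorem}\label{thm:var}
For every $n$ and every summation order, $E(\wh s)=s$ and
\[
V(\wh s)\le u\sum_{i<j}\abs{x_ix_j}\le\frac u2\norm x_1^2 .
\]
\end{theorem}

\begin{proof}
Rounding is unbiased and preserves signs, so $E(|\wh S_v|)=E(\abs{t_v})$. Induction gives
$E(|\wh S_v|)\le A_v$. By Lemma~\ref{lem:add} and independence,
$E(\Delta_v^2)\le uA_{v'}A_{v''}$. The $\Delta_v$ are centered and orthogonal,
and~\eqref{eq:pairs} concludes the proof.
\end{proof}

\subsection{Tail bound}
To obtain exponential tails we need higher moments of the computed partial sums. Define
$B_v=\abs{x_i}$ at the leaf $i$, and at an internal node
\[
B_v=B_{v'}+B_{v''}+\xi_v,\qquad \xi_v=\sign(t_v)\Delta_v .
\]
Since $|\wh S_v|=\abs{t_v}+\xi_v$, induction gives $|\wh S_v|\le B_v$.

\begin{lemma}\label{lem:mom}
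For every node $v$ and every integer $k\ge1$, we have
$E(B_v^k)\le(1+u)^{k(k-1)/2}A_v^k$.
\end{lemma}

\begin{proof}
The statement is clear at the leaves and for $k=1$. We use induction on the tree. Let
$k\ge2$, condition on the operations that precede $v$, and write $a=B_{v'}$, $b=B_{v''}$.
Then $\xi_v$ is centered and $\abs{\xi_v}\le u(a+b)$. Its variance is at most $uab$ by
Lemma~\ref{lem:add}. The conditional expectation of $B_v^k$ is thus at most
\[
(a+b)^k+ab(a+b)^{k-2}\sum_{j=2}^k\binom kju^{j-1}.
\]
The last sum equals $\sum_{i=0}^{k-1}((1+u)^i-1)$, which is at most $k\gamma$ with
$\gamma=(1+u)^{k-1}-1$. Moreover,
$k(k-1)ab(a+b)^{k-2}=\sum_j\binom kjj(k-j)a^jb^{k-j}$. We obtain the upper bound
\[
\sum_{j=0}^k\binom kj\Bigl(1+\frac{j(k-j)}{k-1}\gamma\Bigr)a^jb^{k-j}
\le\sum_{j=0}^k\binom kj(1+u)^{j(k-j)}a^jb^{k-j}.
\]
Here Bernoulli's inequality applies because $j(k-j)/(k-1)$ is either zero or at least one.
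Now take expectations. The variables $B_{v'}$ and $B_{v''}$ are independent, so the
induction hypothesis and the identity $\binom j2+\binom{k-j}2+j(k-j)=\binom k2$ give the
result.
\end{proof}

The next lemma is stated for several subtrees, because Section~\ref{sec:pair} needs this
form.

\begin{lemma}\label{lem:forest}
Let $v_1,\dots,v_J$ be the roots of disjoint subtrees, let $R^2=\sum_jA_{v_j}^2$, and let
$\omega=\sqrt{uL}$. With probability at least $1-4e^{-L}$,
\[
\Bigl|\sum_{j=1}^J(\wh S_{v_j}-S_{v_j})\Bigr|\le\omega e^{2\omega}R .
\]
\end{lemma}

\begin{proof}
Assume $R>0$. In this proof $v$ ranges over the internal nodes of the subtrees, so the
quantity to bound is $\abs{\sum_v\Delta_v}$.

By Lemma~\ref{lem:add}, the sum of the conditional variances is at most
$W=u\sum_vB_{v'}B_{v''}$. Minkowski's inequality, independence, Lemma~\ref{lem:mom},
and~\eqref{eq:pairs} in each subtree give
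\[
\norm W_{(k)}\le u(1+u)^{k-1}\sum_vA_{v'}A_{v''}\le\tfrac12uR^2e^{(k-1)u}.
\]
Take $k=\lceil\sqrt{L/u}\,\rceil$, so that $(k-1)u+L/k\le2\omega$. By Markov's inequality,
$W\le w:=\frac12uR^2e^{2\omega}$ with probability at least $1-e^{-L}$.

Next we bound the increments. In the $j$th subtree, consider $A_{v_j}$ plus the sum of the
$\xi_v$ generated so far. This martingale equals the sum of the values of $B$ at the nodes
that are available and have not yet been used as operands. Hence it is nonnegative, it is
at least $\abs{t_v}$ just before the addition $v$, and its final value is $B_{v_j}$. For
$k\ge2$ and $b>0$, Doob's inequality and Lemma~\ref{lem:mom} give
\[
\PP\bigl(\max_v\abs{t_v}>b\bigr)\le b^{-k}\sum_jE(B_{v_j}^k)
\le\bigl(Re^{(k-1)u/2}/b\bigr)^k .
\]
With $k=\lceil\sqrt{2L/u}\,\rceil$ and $b=Re^{\sqrt2\omega}$, this is at most
$e^{-k\omega/\sqrt2}\le e^{-L}$.

Finally, apply Freedman's inequality to the martingale differences
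$\Delta_v\mathbf 1_{\{\abs{t_v}\le b\}}$, which are bounded by $ub$. Outside events of
total probability at most $4e^{-L}$,
\[
\Bigl|\sum_v\Delta_v\Bigr|\le\sqrt{2wL}+\tfrac23ubL
=R\omega e^\omega\bigl(1+\tfrac23\omega e^{(\sqrt2-1)\omega}\bigr)\le R\omega e^{2\omega},
\]
since $1+\omega e^{\omega/2}\le e^\omega$.
\end{proof}

For shallow trees we use the classical expression $\wh s=\sum_ix_i\psi_i$, where $\psi_i$
is the product of the factors $1+\delta_v$ over the ancestors of the leaf $i$.

\begin{lemma}\label{lem:path}
Let $\psi$ be the product of the factors $1+\delta_v$ over a fixed set of at most $h$
nodes, and let $\nu=hu^2/8$. For $\theta\ge0$, we have
$E(\psi^\theta)\le e^{\theta^2\nu}$ and $E(\psi^{-\theta})\le e^{(\theta^2+\theta)\nu}$.
\end{lemma}

\begin{proof}
Given the preceding operations, $\ln(1+\delta_v)$ lies in an interval of length at most $u$
by~\eqref{eq:gap}. Let $\mu$ be its conditional mean. Since $1+\delta_v$ has conditional
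mean one, Jensen's inequality gives $\mu\le0$, and Lemma~\ref{lem:tools}(3) with exponent
one gives $\mu\ge-u^2/8$. Now apply Lemma~\ref{lem:tools}(3) with exponent $\pm\theta$ to
each factor, starting with the last one.
\end{proof}

\begin{theorem}\label{thm:sum}
For every $n$, every summation order, and all $0<\lambda<1$,
\[
\abs{\wh s-s}\le\tau e^{2\tau}\norm x_1
\]
with probability at least $1-\lambda/2$.
\end{theorem}

\begin{proof}
Recall that $\lambda/2=4e^{-L}$. If $\tau=hu$, the bound always holds, because
$\abs{\psi_i-1}\le(1+u)^h-1\le\tau e^\tau$. If $\tau=\sqrt{uL}$, apply
Lemma~\ref{lem:forest} to the whole tree.

In the remaining case $\tau=2\sqrt{\nu L}$ and $hu\le2$, so $\theta=\sqrt{L/\nu}\ge1$. Let
$X=\abs{\wh s-s}/\norm x_1$. Then $1+X$ is at most a convex combination, with fixed
weights, of the numbers $1+\abs{\psi_i-1}\le\max\{\psi_i,\psi_i^{-1}\}$. By convexity and
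Lemma~\ref{lem:path}, $E((1+X)^\theta)\le2e^{(\theta^2+\theta)\nu}$. Therefore
\[
\PP(1+X>e^{\tau+\nu})\le2e^{\theta^2\nu-\theta\tau}=2e^{-L}.
\]
Since $\nu\le\min\{\tau^2/8,\tau/2\}$, we have
$e^{\tau+\nu}-1\le\tau(1+\tau/8)e^{3\tau/2}\le\tau e^{2\tau}$.
\end{proof}

\noindent\textbf{Comparison with the bound of Hallman and Ipsen.}
In terms of $\norm x_1$, the bound of~\cite{hi} with failure probability $\delta+\eta$ is
\[
\abs{\wh s-s}\le u\sqrt{2h\ln(2/\delta)}\,
\bigl(1+\Lambda u\sqrt{2h}\,e^{\Lambda^2hu^2}\bigr)\norm x_1,
\qquad\Lambda=\sqrt{2\ln(2n/\eta)} .
\]
For small failure probabilities, Theorem~\ref{thm:sum} roughly halves the leading constant.
For $hu\gg1$ and $uL\le1$ it gains a factor of order at least $\sqrt{hu}$, and it stays
bounded as $h\to\infty$. Hallman and Ipsen also give a bound in terms of the exact partial
sums, which can be smaller for particular data.

\begin{remark}\label{rem:model}
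Suppose only that the $\delta_v$ are mean independent, centered, and bounded by $u$. They
could then be independent and uniform on $\{-u,u\}$. Recursive summation of
$(1,0,\dots,0)$ would return a product of $n-1$ factors $1\pm u$. This product has variance
$(1+u^2)^{n-1}-1$ and tends to zero almost surely. Theorems~\ref{thm:var}
and~\ref{thm:sum} are thus false in that model.
\end{remark}

\section{Bias analysis}\label{sec:bias}

Both variance algorithms are biased. The bounds on the relative bias in~\cite{source}
contain the term $\K_1^2((1+u^2)^{n-1}-1)$ or a slightly larger one. Theorem~\ref{thm:var}
gives bounds that do not depend on $n$. For the two-pass algorithm we use the identity
\begin{equation}\label{eq:Z}
Z:=\sum_{i=1}^n(x_i-\wh m)^2=y+n(\wh m-m)^2 .
\end{equation}

\begin{theorem}
For every $n$ and every summation order,
\[
\bigl(1-\tfrac12u\K_1^2\bigr)y\le E(\wh y)\le y\le E(\wh z)
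\le\bigl(1+\tfrac14u^2\bigr)\bigl(1+u\K_1^2\bigr)y .
\]
\end{theorem}

\begin{proof}
Each operation is conditionally unbiased, so $E(\wh y)=q-E(\wh s^{\,2})/n=y-V(\wh s)/n$, as
in~\cite{source}. Theorem~\ref{thm:var} gives the first two inequalities. Since
$V(\fl(t))\le u^2t^2/4$, the conditional expectation of $\wh z$ given $\wh m$ lies between
$Z$ and $(1+u^2/4)Z$. Finally, $E(Z)=y+nV(\wh m)$ and
$n^2V(\wh m)\le V(\wh s)+\frac14u^2E(\wh s^{\,2})\le u\norm x_1^2$.
\end{proof}

\section{Error analysis for the two algorithms}\label{sec:err}

From now on $\varepsilon=\tau e^{2\tau}$. Note that
$\varepsilon\le\sqrt{uL}\,e^{2\sqrt{uL}}$ for every $n$.

\subsection{Textbook algorithm}
We can write $\wh y=\wh q(1+\delta)-\wh s^{\,2}(1+\delta)(1+\delta')(1+\delta'')/n$, with
three relative errors bounded by $u$. Hence, if $\abs{\wh q-q}\le\alpha q$ and
$\abs{\wh s-s}\le\eta N$ for some $N\ge\abs s$, then
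\begin{equation}\label{eq:text}
\abs{\wh y-y}\le\bigl((1+u)(1+\alpha)-1\bigr)q+\bigl((1+u)^3(1+\eta)^2-1\bigr)\frac{N^2}n .
\end{equation}
This is essentially the separation of error terms used in~\cite{source}.

\begin{theorem}\label{thm:text}
For every $n$, every summation order, and all $0<\lambda<1$,
\[
\frac{\abs{\wh y-y}}y\le\K_2^2\bigl((1+u)^2(1+\varepsilon)-1\bigr)
+\K_1^2\bigl((1+u)^3(1+\varepsilon)^2-1\bigr)
\]
with probability at least $1-\lambda$.
\end{theorem}

\begin{proof}
The numbers $\fl(x_i^2)$ are nonnegative elements of $\F$, and their exact sum is within
$uq$ of $q$. Apply Theorem~\ref{thm:sum} to them conditionally on their values, and also
to $x$. With probability at least $1-\lambda$, inequality~\eqref{eq:text} holds with
$1+\alpha=(1+u)(1+\varepsilon)$, $\eta=\varepsilon$, and $N=\norm x_1$.
\end{proof}

\subsection{Two-pass algorithm}
The summands of the second pass are nonnegative, and their exact sum is within
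$((1+u)^3-1)Z$ of $Z$. By Theorem~\ref{thm:sum}, conditionally on the first pass,
\begin{equation}\label{eq:second}
\abs{\wh z-Z}\le\bigl((1+u)^3(1+\varepsilon)-1\bigr)Z
\quad\text{with probability at least }1-\lambda/2 .
\end{equation}
Moreover, if $\abs{\wh s-s}\le\eta N$ with $N\ge\abs s$, then~\eqref{eq:Z} gives
\begin{equation}\label{eq:first}
0\le Z-y\le\bigl((1+u)(1+\eta)-1\bigr)^2\frac{N^2}n .
\end{equation}

\begin{theorem}\label{thm:two}
For every $n$, every summation order, and all $0<\lambda<1$,
\[
\frac{\abs{\wh z-y}}y\le(1+u)^3(1+\varepsilon)
\Bigl(1+\K_1^2(u+\varepsilon+u\varepsilon)^2\Bigr)-1
\]
with probability at least $1-\lambda$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:sum}, inequality~\eqref{eq:first} holds with $\eta=\varepsilon$ and
$N=\norm x_1$ with probability at least $1-\lambda/2$. On the event in~\eqref{eq:second},
$\abs{\wh z-y}\le(1+u)^3(1+\varepsilon)Z-y$.
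\end{proof}

\section{Pairwise textbook and pairwise two-pass}\label{sec:pair}

Ill-conditioned data are nearly constant, so their pairwise partial sums decrease
geometrically with the depth. The effect of this decay on the error can be seen in the
partial-sum bounds of~\cite{hi} and in the second-moment formulas of~\cite{sao}. To obtain
the right dependence on $\lambda$, we bound the errors near the root by the triangle
inequality and use cancellation only below them. The same device gives the sharp tails of
Rademacher sums~\cite{ms}.

In this section the tree is the pairwise tree, so $2^h<2n$. The root has depth zero, and
$k=\lceil L\rceil$. For a nonnegative vector $a\in\mathbb R^n$, extended by zeros, $a(v)$
is the sum of its entries below $v$.

\begin{lemma}\label{lem:levels}
Let $(d_v)$ be martingale differences indexed by the internal nodes, with
$\norm{d_v}_{(k)}\le u\,a(v)$. Then
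\begin{enumerate}
\item $\norm{\sum_vd_v}_{(k)}\le4\rho\sqrt n\norm a_2$;
\item if $d_v=0$ at all depths $\ge D$, then
$\norm{\sum_vd_v}_{(k)}\le u\min\{D,\sqrt{kD}\}\norm a_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
At each depth, $\sum_va(v)=\norm a_1$ and $\sum_va(v)^2\le\norm a_1^2$. The second item
follows from Minkowski's inequality and Lemma~\ref{lem:tools}(2).

For the first item, let $\ell=\min\{h,\lceil\log_2L\rceil\}$. The nodes of depth less than
$\ell$ contribute at most $\ell u\norm a_1\le\ell u\sqrt n\norm a_2$. There are deeper
internal nodes only if $\ell<h$, and then $2^\ell\ge k$. At depth $j$, the Cauchy--Schwarz
inequality gives $\sum_va(v)^2\le2^{h-j}\norm a_2^2$. By Lemma~\ref{lem:tools}(2), the
deeper nodes contribute at most $u\sqrt{k2^{h-\ell+1}}\norm a_2\le2u\sqrt n\norm a_2$.
Finally, $(\ell+2)u\le\rho+3u\le4\rho$.
\end{proof}

\begin{theorem}\label{thm:pairsum}
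Assume $\tau\le1$, and let $\abs{x_i}\le a_i+b_i$ with $a_i,b_i\ge0$. The pairwise sum
satisfies
\[
\abs{\wh s-s}\lesssim\rho\sqrt n\norm a_2+\tau\norm b_1
\]
with probability at least $1-5e^{-L}$. If $b=0$, the probability is at least $1-e^{-L}$.
\end{theorem}

\begin{proof}
The deterministic bound, Lemma~\ref{lem:path}, and Lemma~\ref{lem:mom} give
\[
\|\wh S_v\|_{(k)}\le A_v\exp\bigl(\min\{hu,\ khu^2/8,\ (k-1)u/2\}\bigr)\le eA_v ,
\]
because $k-1\le L$, $k\le2L$, and $\tau\le1$. Thus $\norm{\Delta_v}_{(k)}\le3uA_v$. Split
$\Delta_v=\Delta_v^a+\Delta_v^b$ in the deterministic proportions $a(v):b(v)$; if both
weights vanish, so does $\Delta_v$. Both parts are martingale differences, with
$\|\Delta_v^a\|_{(k)}\le3u\,a(v)$ and $\|\Delta_v^b\|_{(k)}\le3u\,b(v)$.

Put $P=\sqrt n\norm a_2$ and $Q=\norm b_1$. For a fixed $D\le h$, Lemma~\ref{lem:levels}
and Markov's inequality show that, with probability at least $1-e^{-L}$,
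\begin{equation}\label{eq:top}
\Bigl|\sum_{\operatorname{depth}(v)<D}\Delta_v\Bigr|\lesssim\rho P+u\min\{D,\sqrt{kD}\}\,Q .
\end{equation}
If $Q=0$, take $D=h$. If $hu\le2$, then $u\min\{h,\sqrt{kh}\}\le2\tau$, and $D=h$ again
gives the result.

Otherwise $Q>0$ and $\tau=\sqrt{uL}$. Take $D=\min\{h,\lceil2\log_2(1+P/Q)\rceil\}$. Then
$DQ\le3P+Q$, so the right side of~\eqref{eq:top} is $\lesssim\rho P+\tau Q$
by~\eqref{eq:order}. If $D<h$, the remaining errors are those of the subtrees rooted at
depth $D$. These roots satisfy
\[
\sum_vA_v^2\le2\bigl(2^{h-D}\norm a_2^2+Q^2\bigr)\le6Q^2 .
\]
By Lemma~\ref{lem:forest}, their total error is $\lesssim\tau Q$ with probability at least
$1-4e^{-L}$.
\end{proof}

\begin{theorem}\label{thm:pair}
Assume $\tau\le1$. With pairwise summation, each of the bounds
\[
\frac{\abs{\wh y-y}}y\lesssim\tau+\K_2^2\rho,\qquad\qquad
\frac{\abs{\wh z-y}}y\lesssim\tau+\K_2^2\rho^2
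\]
holds with probability at least $1-\lambda$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:pairsum} with $a_i=\abs{x_i}$ and $b=0$ gives
$\abs{\wh s-s}\lesssim\rho N$, where $N=\sqrt{nq}$, with probability at least $1-e^{-L}$.
Note that $\rho\le2$.

For the textbook algorithm, condition on the rounded squares. They satisfy
$\fl(x_i^2)\le3m^2+3(x_i-m)^2$. Theorem~\ref{thm:pairsum} with $a_i=3m^2$ and
$b_i=3(x_i-m)^2$ gives $\abs{\wh q-q}\lesssim\rho q+\tau y$ with probability at least
$1-5e^{-L}$. Then~\eqref{eq:text} gives $\abs{\wh y-y}\lesssim\rho q+\tau y$.

For the two-pass algorithm, \eqref{eq:first} gives $Z-y\lesssim\rho^2q$,
and~\eqref{eq:second} gives $\abs{\wh z-Z}\lesssim\tau Z$. In both cases the total failure
probability is at most $6e^{-L}\le\lambda$, and $q=\K_2^2y$.
\end{proof}

\section{Lower bounds}\label{sec:low}

In this section $\beta=2$ and $0<\lambda\le1/2$. For $K\ge1$, define
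\[
\Etext=\inf\bigl\{c\ge0:\ \PP(\abs{\wh y-y}>cy)\le\lambda
\text{ for all }x\in\F^n\text{ with }y>0\text{ and }\K_2\le K\bigr\},
\]
and define $\Etwo$ in the same way with $\wh z$. Both are nondecreasing in $K$. To prove
that one of them is at least $c$, it suffices to find data with $\K_2\le K$ for which the
relative error is at least $c$ with probability greater than $\lambda$. We make no attempt
to optimize the constants.

Put $H=\min\{h,1/u\}$. We will use the two inequalities
\begin{align}
u\min\{H,\sqrt{HL}\}&\ge\min\{1,\tau\},\label{eq:H}\\
\abs{\fl(t)-a}&\ge(1-u)\abs{t-a}-u\abs a\qquad(t,a\in\mathbb R),\label{eq:keep}
\end{align}
and the following estimate.

\begin{lemma}\label{lem:bin}
Let $X$ be a binomial variable of variance $w\ge10^4$. For every real $a$,
\[
\PP\bigl(\abs{X-a}\ge\tfrac1{800}\min\{w,\sqrt{wL}\}\bigr)\ge\tfrac32\lambda .
\]
\end{lemma}

\begin{proof}
If $\lambda\ge1/18$, then $L<5$, and Lemma~\ref{lem:tools}(4) gives
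$\PP(\abs{X-a}<\sqrt w/4)\le0.2+0.02<1/4$. This proves the claim, since
$\frac32\lambda\le\frac34$.

If $\lambda<1/18$, let $j=\lfloor\min\{L/2,w/10^4\}\rfloor\ge1$. Divide the trials into $j$
groups of nearly equal size, each of variance at least $w/(2j)\ge5000$. By
Lemma~\ref{lem:tools}(4), each group exceeds its mean by at least $\frac14\sqrt{w/(2j)}$
with probability at least $0.40-0.015>1/e$. The same holds below the mean. Hence each of
the two events $\pm(X-E(X))\ge\sqrt{jw/32}$ has probability at least
$e^{-j}\ge\sqrt{\lambda/8}\ge\frac32\lambda$. One of them implies
$\abs{X-a}\ge\sqrt{jw/32}$, and $j\ge\min\{L,w\}/20000$.
\end{proof}

\subsection{Well-conditioned data}

\begin{lemma}\label{lem:well}
For every summation order and every $K\ge1$, both $\Etext$ and $\Etwo$ are
$\gtrsim\min\{1,\tau\}$.
\end{lemma}

\begin{proof}
Our examples have $s=0$, hence $\K_2=1$. Let $b=2^{-\lceil p/2\rceil}$. It is a multiple of
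$u$, and $b^2\in\{u/2,u/4\}$. Choose two sibling leaves at depth $h$; in the pairwise tree,
take the first two. Each of the $h-1$ subtrees attached to the path from their parent to
the root contains a data leaf.

First put $\pm(1+b)$ at the two leaves and zero elsewhere. Then $y=2(1+2b+b^2)\le9/2$ is at
distance at least $u/2$ from $\F$. The outputs belong to $\F$, so their relative errors are
always at least $u/9$. By~\eqref{eq:H}, this proves the lemma if $H\le10^6$.

If $H>10^6$, let $M$ be the largest even integer less than $H$. Put $\pm1$ at the two
leaves. Put $b,-b,b,\dots$ at one leaf of each of the first $M$ subtrees along the path,
and zero elsewhere. The sum $\wh s=0$ and all squares are computed exactly, so both
algorithms return the computed sum of the squares. The spacing of $\F$ in $[2,4]$ is $2u$,
and $2+2uM\le4$. The output is therefore $2+2uX$, where $X$ is binomial with $M$ trials and
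parameter $b^2/(2u)\in\{1/4,1/8\}$. The variance of $X$ is at least $M/10$, and
$y=2+2uE(X)\le3$. Lemma~\ref{lem:bin} and~\eqref{eq:H} conclude the proof.
\end{proof}

\subsection{Ill-conditioned data}
In this subsection the summation is recursive or pairwise, and
\begin{equation}\label{eq:hyp}
\tau\le\tau_0,\qquad 10^3\le K\le1/\rho,
\end{equation}
where $\tau_0$ is a sufficiently small absolute constant. In particular, $u\le\tau_0$ and
$u\le1/K$. Call $x\in\F^n$ \emph{admissible} if its entries are positive and
$q/K^2\le y\le100q/K^2$. Admissible data satisfy $\K_2\le K$ and $nm^2=q-y\ge q/2$.

The first lemma is used when $\rho\asymp u$. It exploits the grid on which the computed
quantities lie.

\begin{lemma}\label{lem:grid}
Assume~\eqref{eq:hyp}.
\begin{enumerate}
\item There are admissible data for which $\abs{\wh m-m}\ge um/12$ always holds.
\item If $K^2u\le1$, there are admissible data for which $\abs{\wh y-y}\ge uq/32$ with
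probability greater than $1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d$ be a multiple of $u$ in $[3/K,6/K]$. Take $\lfloor n/2\rfloor$ entries equal to
$1+d$ and the others equal to $1$. With $f=\lfloor n/2\rfloor/n\in[1/3,1/2]$, we have
$m=1+fd$, $y=nf(1-f)d^2$, and $n\le q\le2n$. These data are admissible.

There are at least two consecutive choices of $d$, and their means differ by $fu$. One of
the two means is thus at distance at least $u/6$ from $u\mathbb Z$. It lies in $[1,2]$, so
it is at distance at least $u/6$ from $\F$. Since $\wh m\in\F$, the first item follows.

For the second item, let $g=u2^{\lfloor\log_2(n/2)\rfloor}\in(un/4,un/2]$. As $d$ runs
through its possible values, $y$ increases in total by at least $2n/K^2\ge g$, in steps of
at most $3nu/K\le g/2$. We can therefore choose $d$ so that $y$ is at distance at least
$g/4\ge uq/32$ from $g\mathbb Z$. All summands of $\wh s$ and $\wh q$ are at least one. By
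Theorem~\ref{thm:var} and the Bienaym\'e--Chebyshev inequality, both sums are at least
$0.9n$ with probability at least $1-100u>1/2$. In that case $\wh q$ and $\wh r$ are
elements of $\F$ not smaller than $n/2$, so they are multiples of $g$. Since $g$ is a power
of two, rounding a multiple of $g$ gives a multiple of $g$. Hence $\wh y\in g\mathbb Z$.
\end{proof}

When $\rho$ is much larger than $u$, we show instead that the computed sum does not
concentrate near any given value.

\begin{lemma}\label{lem:spread}
There are absolute constants $c_1,C_1>0$ with the following property. If~\eqref{eq:hyp}
holds and $\rho\ge C_1u$, then there are admissible data such that
\[
\PP(\abs{\wh s-a}\ge c_1\rho s)\ge1.4\,\lambda\qquad\text{for all }a\in[0,1.2s].
\]
\end{lemma}

\begin{proof}
\emph{Recursive summation.} Here $\rho=\tau\le hu$, so $H\ge\min\{C_1,1/\tau_0\}$ is as
large as we need. We first find $c\in\F\cap[1.25/n,1.5/n]$ such that the fractional part
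$\theta$ of $c/u$ satisfies
\begin{equation}\label{eq:theta}
\min\{\theta,1-\theta\}\ge H/(32n).
\end{equation}
Let $\zeta=1/(nu)$, and note that $H/n\le\min\{1,\zeta\}$. The possible values of $c/u$ are
the elements of $\F$ in $I=[1.25\zeta,1.5\zeta]$. If $\zeta\ge4$, then $I$ contains an odd
multiple of $1/2$. This number is less than $1/u$, so it belongs to $\F$. If $\zeta<4$,
then $I$ has a subinterval of length $\zeta/8$ with no integer in its interior. The middle
half of this subinterval has length $\zeta/16\ge1.5u\zeta$, so it contains an element of
$\F$. That element is at distance at least $\zeta/32$ from the integers. This
proves~\eqref{eq:theta}.

Let the first $\lfloor n/2\rfloor$ entries be $c'=((1-3/K)c)^-$ and the others be $c$. Then
$3c/K\le c-c'\le4c/K$, so $2nc^2/K^2\le y\le4nc^2/K^2$ and the data are admissible. Also
$s\le1.5$.

Let $M=\lfloor n/8\rfloor$. The exact sum of the first $n-M$ entries lies in $[17/16,3/2]$.
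By Theorem~\ref{thm:var}, their computed sum $T$ lies in $[1,2)$ with probability at least
$1-288u\ge0.99$. Condition on such a value of $T$. As long as its exact result is at most
$2$, each remaining addition increases the accumulator by $u\lfloor c/u\rfloor$ plus $u$
times an independent Bernoulli variable of parameter $\theta$. Once an exact result exceeds
$2$, both the accumulator and the walk with these increments stay at or above $2$. Hence
$\min\{\wh s,2\}$ has the conditional distribution of
\[
\min\{T+uM\lfloor c/u\rfloor+uX,\ 2\},
\]
where $X$ is binomial with $M$ trials and parameter $\theta$. By~\eqref{eq:theta}, the
variance of $X$ is $w\ge H/1024\ge10^4$. Put $r=u\min\{w,\sqrt{wL}\}/800$. Then
$r\gtrsim\rho s$ by~\eqref{eq:H}, and $r\le uM\theta\le Mc<0.2$. Since $a+r<2$, the
truncation at $2$ does not affect the event $\abs{\wh s-a}\ge r$. By Lemma~\ref{lem:bin},
this event has probability at least $0.99\cdot\frac32\lambda\ge1.4\lambda$.

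\emph{Pairwise summation.} Let $j=\lfloor\rho/u\rfloor-2$. For $C_1$ large,
\[
\rho/2\le ju\le1/K,\qquad j\le h-2,\qquad 1\le2^j\le L/4 .
\]
The left subtree of the root has $N=2^{h-1}\ge n/2$ data leaves. Label its nodes by the
binary words $b$ that describe the path from its own root, and let $\#b$ be the number of
ones in $b$. Let $d$ be a multiple of $u$ in $[4/K,5/K]$. Below each node whose label $b$
has length $j$, put the entries $1+u\,\#b+d$ and $1+u\,\#b-d$ alternately. Set the other
$n-N$ entries to $1$. All entries are in $\F$ and within $6/K$ of $1$. Thus
$8n/K^2\le Nd^2\le y\le36n/K^2$, and the data are admissible.

Divide each computed value in the left subtree by its number of leaves, which is a power of
two. At a label $b$ of length $j$, the result is exactly $1+u\,\#b$. Consider the $2^j-1$
additions above this level, and a label $b$ of length $i<j$. We argue by downward induction
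on $i$.
\begin{itemize}
\item If the preceding additions among these round up, the children of $b$ have the values
$1+u(\#b+j-i-1)$ and $1+u(\#b+j-i)$. Rounding up at $b$ gives the larger one.
\item If they round down, the children have the values $1+u\,\#b$ and $1+u(\#b+1)$.
Rounding down at $b$ gives the smaller one.
\end{itemize}
In both cases the exact result is a midpoint of two consecutive elements of $\F$, so each
direction has probability $1/2$. The computed sum of the left subtree therefore takes each
of the values $N(1+ju)$ and $N$ with probability at least
$2^{-2^j}\ge e^{-L/4}\ge12e^{-L}=\frac32\lambda$.

The right subtree is independent of the left one. Conditioning on it, we see that the exact
result $t$ of the last addition satisfies $\abs{t-a}\ge Nju/2\ge n\rho/8$ with probability
at least $\frac32\lambda$. Since $s\le2n$, inequality~\eqref{eq:keep} then gives
$\abs{\wh s-a}\ge n\rho/16-2.4nu\ge\rho s/64$, provided that $C_1\ge80$.
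\end{proof}

\subsection{The worst-case error}
We can now state the main result.

\begin{theorem}\label{thm:main}
Consider binary arithmetic with recursive or pairwise summation. For all $p\ge2$, $n\ge2$,
$K\ge1$, and $0<\lambda\le1/2$,
\[
\min\{1,\Etext\}\asymp\min\{1,\ \tau+K^2\rho\},\qquad
\min\{1,\Etwo\}\asymp\min\{1,\ \tau+K^2\rho^2\},
\]
where $\tau$ and $\rho$ are defined in~\eqref{eq:tau} and the implied constants are
absolute.
\end{theorem}

\begin{proof}
The upper bounds are trivial if $\tau>1$. If $\tau\le1$, they follow from
Theorems~\ref{thm:text} and~\ref{thm:two} for recursive summation, and from
Theorem~\ref{thm:pair} for pairwise summation.

By Lemma~\ref{lem:well}, it remains to prove $\Etext\gtrsim\min\{1,K^2\rho\}$ and
$\Etwo\gtrsim\min\{1,K^2\rho^2\}$. That lemma and~\eqref{eq:order} already give these bounds
if $\tau>\tau_0$ or $K<10^3$. In the other case, monotonicity allows us to replace $K$ by
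$\min\{K,\rho^{-1/2}\}$ for the textbook algorithm and by $\min\{K,\rho^{-1}\}$ for the
two-pass algorithm. Then~\eqref{eq:hyp} holds, because $\rho\le2\tau_0$ is small. We also
enlarge $C_1$ so that $C_1\ge40/c_1$.

\emph{Textbook algorithm.} If $\rho<C_1u$, Lemma~\ref{lem:grid}(2) gives
$\Etext\gtrsim K^2u\gtrsim K^2\rho$. Otherwise take the data of Lemma~\ref{lem:spread}. By
Theorem~\ref{thm:var}, applied conditionally on the rounded squares,
$\abs{\wh q-q}\le q/10$ with probability at least $0.99$. Condition on such a value of
$\wh q$, which is independent of $\wh s$, and define $a>0$ by
\[
a^2=n(\wh q-y)=s^2+n(\wh q-q).
\]
Since $nq\le2s^2$, we have $0.8s\le a\le1.2s$. With conditional probability at least
$1.4\lambda$, we have $\abs{\wh s-a}\ge c_1\rho s$. As $\wh s>0$, this implies
$|\wh s^{\,2}-a^2|/n\ge0.4c_1\rho q$. Apply~\eqref{eq:keep} to the squaring, the division,
and the subtraction, with the reference values $a^2$, $a^2/n$, and $y$. We obtain
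\[
\abs{\wh y-y}\ge0.4(1-u)^3c_1\rho q-4uq\ge c_1\rho q/10\gtrsim K^2\rho\,y .
\]
This holds with probability at least $0.99\cdot1.4\lambda>\lambda$.

\emph{Two-pass algorithm.} There are admissible data for which
$\abs{\wh m-m}\gtrsim\rho m$ with probability at least $1.4\lambda$. If $\rho<C_1u$, this
is Lemma~\ref{lem:grid}(1). Otherwise it follows from Lemma~\ref{lem:spread} with $a=s$ and
from~\eqref{eq:keep}. On this event, \eqref{eq:Z} gives $Z\ge(1+c_2K^2\rho^2)y$ for an
absolute constant $c_2>0$. By~\eqref{eq:second}, we have $\wh z\ge(1-5\tau)Z$ with
conditional probability at least $3/4$. Hence, with probability at least $1.05\lambda$,
\[
\frac{\wh z-y}y\ge\tfrac12c_2K^2\rho^2-5\tau .
\]
Thus $K^2\rho^2\lesssim\Etwo+\tau$, and $\tau\lesssim\Etwo$ by Lemma~\ref{lem:well}.
\end{proof}

\section{Error bound analysis}\label{sec:comp}

Table~\ref{tab} compares the optimal bounds with the AH bounds of~\cite{source}. The
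pairwise two-pass entry in the middle column is the one obtained by the method of that
paper. Its BC bounds have the same form with $1/\lambda$ in place of $L$, and they keep
this form while $hu^2\ll\lambda$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|}
\hline
& AH bounds of~\cite{source}, $hu\ll1$ & Optimal order, all $n$\\
\hline
Recursive textbook & $K^2u\sqrt{nL}$ & $K^2\min\{nu,u\sqrt{nL},\sqrt{uL}\}$\\
\hline
Recursive two-pass & $u\sqrt{nL}+K^2u^2nL$ & $\tau+K^2\min\{n^2u^2,nu^2L,uL\}$\\
\hline
Pairwise textbook & $K^2u\sqrt{L\log n}$ & $\tau+K^2u\min\{\log n,\log L\}$\\
\hline
Pairwise two-pass & $u\sqrt{L\log n}+K^2u^2L\log n$ & $\tau+K^2u^2\min\{\log n,\log L\}^2$\\
\hline
\end{tabular}
\caption{Relative error bounds for $\K_2\le K$, up to absolute constants, in the range
where they are below one. Here $L=\ln(8/\lambda)$.}
\label{tab}
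\end{table}

For recursive summation with $L\ll n\ll1/u$, Theorem~\ref{thm:main} shows that the AH
bounds of~\cite{source} have the right order. Our gain in this range is in the constant.
The leading term of Theorem~\ref{thm:text} is
$(\K_2^2+2\K_1^2)\sqrt{\ln(8/\lambda)/2}\,\sqrt n\,u$. In~\cite{source}, the factor
$\sqrt{\ln(8/\lambda)/2}$ is replaced by $\sqrt{2\ln(4/\lambda)}$ for AH and DM and by
$\sqrt{2/\lambda}$ for BC. Both are larger for every $\lambda$.

For $n\gg1/u$ the order changes. For example, take binary32 precision, $u=2^{-23}$, and
$\lambda=0.01$. Then $\varepsilon<9\cdot10^{-4}$ for every $n$ and every summation order.
Theorems~\ref{thm:text} and~\ref{thm:two} give
\[
\frac{\abs{\wh y-y}}y\le10^{-3}(\K_2^2+2\K_1^2),\qquad\qquad
\frac{\abs{\wh z-y}}y\le10^{-3}+10^{-6}\K_1^2,
\]
each with probability at least $0.99$. For $n=10^{14}$ and recursive summation, all the
bounds of~\cite{source} exceed one.

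For pairwise summation, the order improves even when $hu\ll1$. At a fixed probability, the
condition number is no longer multiplied by a function that grows with $n$.

\section{Conclusion}

Under SR, the worst-case error of a sum relative to $\norm x_1$ grows like $\sqrt h\,u$
only until it reaches the order $\sqrt u$. The bias and the forward error of the textbook
and two-pass algorithms are therefore bounded independently of the number of data points,
for a given condition number. Theorem~\ref{thm:main} gives the exact order of their
worst-case errors with recursive and pairwise summation, jointly in the size, the
precision, the condition number, and the probability.

The upper bounds hold in every base, while the lower bounds are proved in base two. For
other summation trees, Lemma~\ref{lem:well} shows that the term $\tau$ is optimal, but we
have not determined the optimal coefficient of $K^2$. The analysis assumes exact SR. It does
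not cover implementations with a fixed number of random bits~\cite{limited}, in which
sufficiently small summands can be lost.

\end{document}
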